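\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\id}{\mathsf{id}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\tp}{^{\mathsf t}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newenvironment{PROOF}{\par\noindent{\sc Proof:}}{\hspace*{\fill}$\square$\par\medskip}
\newtheorem{LEMMA}{Lemma}[section]
\newtheorem{PROPOSITION}[LEMMA]{Proposition}
\newtheorem{THEOREM}[LEMMA]{Theorem}
\newtheorem{COROLLARY}[LEMMA]{Corollary}
\newtheorem{DEFINITION}[LEMMA]{Definition}
\newtheorem{REMARK}[LEMMA]{Remark}

\title{A Canonical Two-Form for Deligne's Characteristic Class\\
and an Invariant Star Product\\ without Invariant Connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neumaier proved that a Fedosov star product with Weyl curvature $\omega+\Omega$
has Deligne class $\frac1\nu[\omega+\Omega]$. We study to which star products
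this formula extends at the level of forms, compatibly with all symmetries. We
show that a star product whose second cochain $C_2$ has total order at most four
canonically determines a symplectic connection, a two-form representing its
Deligne class, and an equivalence with the corresponding Fedosov product. The
same holds for a larger class, in which $C_1$ and $C_2$ can have any order. The
bound four is optimal. We construct a star product of Weyl type on a connected
four-manifold, with $C_2$ of total order five, which is invariant under a
symplectomorphism that preserves no linear connection. In dimension six there is
such an example for a complete Hamiltonian flow. Hence an invariant connection
is not necessary for the existence of an invariant differential star product,
and an invariant star product need not be invariantly equivalent to a Fedosov
product.
\end{abstract}

\tableofcontents

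\section{Introduction}

Star products $f\star g=\sum_k\nu^kC_k(f,g)$, introduced in \cite{BFFLS}, are
classified on a symplectic manifold $(M,\omega)$ by Deligne's characteristic
class $c(\star)$ \cite{Del,GR99}. Fedosov \cite{Fed94,Fed96} builds a star
product $*_{\nabla,\Omega}$ from a symplectic connection $\nabla$ and a series
$\Omega$ of closed two-forms. Sharpening a result of Deligne on differences of
classes, Neumaier \cite[Theorem 4.4]{Neu} proved that
\begin{equation}\label{Neumaier}
 c(*_{\nabla,\Omega})=\tfrac1\nu[\omega+\Omega].
\end{equation}
The comparison with Kontsevich's class was made later by Bursztyn, Dolgushev and
Waldmann \cite{BDW}.

Every star product is equivalent to some Fedosov product, but the data
$(\nabla,\Omega)$ are found by making choices, and choices can destroy
symmetries. There are two known ways around this. The first restricts the star
product. Extending Lichnerowicz's work on Vey products \cite{Lic}, Gutt and
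Rawnsley \cite{GR03} showed that $\star$ determines a connection if $C_1$ has
order one and $C_2$ has order at most two in each argument. For natural star
products they obtained in this way a preferred Fedosov product, and with it a
preferred two-form (see also \cite{AMS}). The second way restricts the symmetry.
Assuming that it preserves a connection, Bertelson, Bieliavsky and Gutt
\cite{BBG} refined (\ref{Neumaier}) to a classification by invariant cohomology,
and Reichert and Waldmann \cite{RW} to one by equivariant cohomology.

The statement one would like has neither restriction: every star product should
canonically determine Fedosov data for which (\ref{Neumaier}) holds. This would
imply that the symmetries of a star product always preserve a connection. The
idea that invariant star products and invariant connections go together is due
to Lichnerowicz, and their existence is sometimes quoted as equivalent without
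qualification, for instance in \cite{Ham}. Tang \cite{Tan} discusses the
evidence. For one action without invariant connection he excludes invariant star
products of arbitrary order by a direct computation, extending a result of
\cite{ACMP} on Vey products. The projectively and conformally invariant products
arising from \cite{CMZ,DLO} do not decide the question, because they are in
general not bidifferential. We know of no earlier proof or counterexample.

We show that the statement is false, and we find the order at which it fails. It
holds whenever $C_2$ has \emph{total} order at most four, with no condition on
the other cochains, and more generally for the star products we call \emph{tame}
(Theorem \ref{MainPos}). This class strictly contains the one of Gutt and
Rawnsley. The statement fails for total order five, in every dimension from four
on (Theorem \ref{MainNeg}). The positive result uses (\ref{Neumaier}) and the
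normal form of \cite{GR03} as inputs, and its new ingredient is the connection.
The counterexample is the main contribution of the paper. It rests on a smooth
star product on $\RR^2$ whose Lie derivative along $\log x\,\partial_p$ extends
smoothly across $x=0$. No smooth connection has this property.

Section \ref{FedSec} collects the facts about Fedosov products that we need.
Section \ref{ConSec} constructs the connection of a tame star product, and
Section \ref{ClaSec} derives the canonical form of (\ref{Neumaier}). Section
\ref{LogSec} contains the local computation behind the counterexample. In Section
\ref{GluSec} we turn it into a group action and list the cases that remain open.

\medskip
{\bf Conventions:} Signs are those of \cite{Neu}. Thus
$\omega_{kj}\Lambda^{ij}=\delta^i_k$,
$\{f,g\}=\Lambda^{ij}\partial_if\partial_jg$, $i_{X_f}\omega=df$ and
$C_1(f,g)-C_1(g,f)=\{f,g\}$. Functions, forms and operators may be complex.
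Connections are real, and symplectic connections are torsion free. The $C_k$
with $k\ge1$ are bidifferential and vanish on constants. We write $C^\pm$ for the
symmetric and anti-symmetric parts of $C$. We say that $C$ has \emph{total order}
at most $d$ if it only contains terms $\partial^If\,\partial^Jg$ with
$|I|+|J|\le d$. A star product is \emph{invariant} under a diffeomorphism $\phi$
if $\phi^*(f\star g)=\phi^*f\star\phi^*g$, and under a vector field if the latter
is a derivation.

\section{Fedosov Star Products and Normal Forms}\label{FedSec}

An equivalence transformation is a series $S=\id+\sum_{k\ge1}\nu^kS_k$ of
differential operators with $S1=1$. It acts on star products by
\[
 f\,(S\cdot\star)\,g=S(S^{-1}f\star S^{-1}g).
\]
Put $\bb T(f,g)=T(fg)-T(f)g-fT(g)$. Adding $\nu^kT$ to $S$ changes $S\cdot\star$
by $\nu^k\bb T+O(\nu^{k+1})$. If $T$ has order $d\ge2$ and principal symbol $t$,
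then $\bb T$ has total order exactly $d$, because
$t(\xi+\eta)-t(\xi)-t(\eta)\ne0$. We use the following theorem of Vey (see
\cite{Vey,GR99}).
\begin{itemize}
\item[(H)] Let $C$ be a bidifferential Hochschild $2$-cocycle vanishing on
constants. Then $C^-(f,g)=\beta(X_f,X_g)$ for a two-form $\beta$, and
$C^+=\bb T$ for a differential operator $T$ with $T1=0$, unique up to a vector
field.
\end{itemize}

Let $\nabla$ be a symplectic connection and let
$\Omega=\sum_{k\ge1}\nu^k\Omega_k$ be closed. We denote by $*_{\nabla,\Omega}$
the Fedosov product with the usual normalisation $\delta^{-1}r=0$, and we put
\[
 \Pi_\nabla(f,g)=\Lambda^{ia}\Lambda^{jb}\,\nabla^2_{ij}f\,\nabla^2_{ab}g .
\]
Besides (\ref{Neumaier}) we need three standard properties
\cite{Fed96,BCG,Bon,Neu}.
\begin{itemize}
\item[(F1)] The map $(\nabla,\Omega)\mapsto *_{\nabla,\Omega}$ commutes with
restriction to open sets and with symplectomorphisms.
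\item[(F2)] The product $*_{\nabla,\Omega}$ has $C_1=\frac12\{\,,\}$ and
$C_2^+=\frac18\Pi_\nabla$.
\item[(F3)] Adding a closed form $\nu^k\beta+O(\nu^{k+1})$ to $\Omega$ changes
$f*_{\nabla,\Omega}g$ by $-\frac12\nu^{k+1}\beta(X_f,X_g)+O(\nu^{k+2})$.
\end{itemize}

A differential operator with $T1=0$ has a unique expansion
$T=\sum_{j\ge1}T_{(j)}^{i_1\dots i_j}\nabla^j_{i_1\dots i_j}$ with symmetric
tensors $T_{(j)}$. We call $T$ \emph{$\nabla$-reduced} if $T_{(1)}=0$. Each class
modulo vector fields contains exactly one such operator. The next proposition is
the normal form of Gutt and Rawnsley \cite{GR03}, based on the induction of
\cite{BCG}. We repeat the argument to show that it applies to every star product
once a connection is given.

\begin{PROPOSITION}\label{Normal}
Let $\star$ be a star product and $\nabla$ a symplectic connection. There is a
unique pair $(\Omega,S)$ with $\star=S\cdot *_{\nabla,\Omega}$ such that all
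$S_k$, $k\ge1$, are $\nabla$-reduced.
\end{PROPOSITION}
\begin{PROOF}
Let $k\ge1$ and suppose that $S_1,\dots,S_{k-1}$ and
$\Omega_1,\dots,\Omega_{k-2}$ solve the equation modulo $\nu^k$. Let $\star'$ be
the product obtained from these data, with all later coefficients set to zero. By
associativity $C_k-C_k'$ is a Hochschild cocycle, so it equals
$\bb T(f,g)+\beta(X_f,X_g)$ by (H). For $k=1$ we have $\beta=0$. For $k\ge2$
subtract the Jacobi identities of the two commutators in order $\nu^{k+1}$. This
shows that $\beta(X_f,X_g)$ is a Chevalley cocycle of the Poisson bracket, which
means $d\beta=0$. By (F3) the equation holds modulo $\nu^{k+1}$ if and only if
$\bb S_k=\bb T$ and, for $k\ge2$, $\Omega_{k-1}=-2\beta$. These conditions have
exactly one solution with $S_k$ reduced.
\end{PROOF}

\section{The Connection of a Tame Star Product}\label{ConSec}

Let $T\tp$ be the formal transpose of $T$ with respect to the Liouville measure.
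Transposition multiplies a principal symbol of order $d$ by $(-1)^d$. Hence
$T-T\tp$ has odd order, or vanishes. We shall use this to separate two
consecutive orders of $T$ without a connection, as one does when defining the
subprincipal symbol.

\begin{LEMMA}\label{Sym}
If $T-T\tp$ has order at most one, there is a unique vector field $Y$ such that
$(T-Y)\tp=T-Y$.
\end{LEMMA}
\begin{PROOF}
Write $T-T\tp=2Y+h$ with a vector field $Y$ and a function $h$. This operator
changes sign under transposition, and $Y\tp=-Y-\operatorname{div}Y$. Therefore
$h=\operatorname{div}Y$ and $T-T\tp=Y-Y\tp$. A vector field equal to its
transpose vanishes, which gives uniqueness.
\end{PROOF}

For a star product $\star$ write $C_1^+=\bb T_1$ as in (H), and consider the
condition
\begin{itemize}
\item[(T1)] $T_1-T_1\tp$ has order at most one.
\end{itemize}
It does not depend on the choice of $T_1$. If it holds, Lemma \ref{Sym} gives a
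unique choice with $T_1=T_1\tp$. With this choice the product
$\star'=e^{-\nu T_1}\cdot\star$ has $C_1'=\frac12\{\,,\}$. For any symplectic
connection $\nabla$, the products $\star'$ and $*_{\nabla,0}$ agree modulo
$\nu^2$. So (H) and (F2) give
\begin{equation}\label{Tnabla}
 C_2'^{\,+}-\tfrac18\Pi_\nabla=\bb T_\nabla,\qquad T_\nabla1=0,
\end{equation}
where $T_\nabla$ is unique up to a vector field.

The difference of two symplectic connections is a tensor $A^k_{ij}$ for which
$\omega_{lk}A^k_{ij}$ is totally symmetric. The formula
$\tilde A^{kab}=\Lambda^{ia}\Lambda^{jb}A^k_{ij}$ identifies these tensors with
the real sections of $\bigvee^3TM$.

\begin{LEMMA}\label{Change}
In local coordinates,
$T_{\nabla+A}-T_\nabla-\frac1{24}\tilde A^{kab}\partial_k\partial_a\partial_b$
has order at most two.
\end{LEMMA}
\begin{PROOF}
Replacing $\nabla$ by $\nabla+A$ adds $-A^k_{ij}\partial_kf$ to $\nabla^2_{ij}f$.
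Modulo terms of total order two we therefore have
\[
 (\Pi_{\nabla+A}-\Pi_\nabla)(f,g)
 \equiv-\tilde A^{kab}\left(\partial_kf\,\partial_a\partial_bg
 +\partial_a\partial_bf\,\partial_kg\right)
 =-\tfrac13\,\bb\big(\tilde A^{kab}\partial_k\partial_a\partial_b\big)(f,g).
\]
Insert this into (\ref{Tnabla}), and recall that $\bb$ preserves orders $d\ge2$.
\end{PROOF}

\begin{DEFINITION}
A star product is \emph{tame} if it satisfies {\rm(T1)} and
\begin{itemize}
\item[\rm(T2)] $T_\nabla-T_\nabla\tp$ has order at most three.
\end{itemize}
\end{DEFINITION}
By Lemma \ref{Change}, (T2) does not depend on $\nabla$. Tameness does not bound
the orders of $C_1$ and $C_2$. For example,
$(e^{\nu T}e^{\nu^2T'})\cdot *_{\nabla,\Omega}$ is tame whenever $T$ and $T'$
annihilate constants and equal their transposes.

\begin{LEMMA}\label{Four}
If $C_2$ has total order at most four, then $\star$ is tame.
\end{LEMMA}
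\begin{PROOF}
Suppose that $C_1$ has total order $d\ge3$ on some chart. Choose a point where
its principal symbol $c(\xi,\eta)$ is a non-zero polynomial. Associativity in
order $\nu^2$ reads
\[
 C_1(C_1(f,g),h)-C_1(f,C_1(g,h))
 =fC_2(g,h)-C_2(fg,h)+C_2(f,gh)-C_2(f,g)h .
\]
The right-hand side has total order at most $4<2d$, so
\[
 c(\xi,\eta)\,c(\xi+\eta,\zeta)=c(\eta,\zeta)\,c(\xi,\eta+\zeta).
\]
Since $C_1$ vanishes on constants, $c(\xi,0)=0$. Setting $\zeta=-\eta$ gives
$c(\xi,\eta)\,c(\xi+\eta,-\eta)=0$. Both factors are non-zero polynomials, so
this is impossible.

Thus $C_1$ has total order at most two and $T_1$ has order at most two, which
implies (T1). The cochain $C_2'$ is the sum of $C_2$, of terms built from $C_1$
and one $T_1$, and of terms built from $C_0$ and two $T_1$. Its total order is
therefore at most four. By (\ref{Tnabla}), $T_\nabla$ has order at most four, and
(T2) follows.
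\end{PROOF}

For a tame star product let $\Sigma_\nabla$ be the third order symbol of
$T_\nabla-T_\nabla\tp$. It is a complex section of $\bigvee^3TM$, and it does not
change when a vector field is added to $T_\nabla$.

\begin{PROPOSITION}\label{Conn}
For every tame star product there is a unique symplectic connection
$\nabla^\star$ with $\operatorname{Re}\Sigma_{\nabla^\star}=0$. For
$\star=*_{\nabla,\Omega}$ it equals $\nabla$.
\end{PROPOSITION}
\begin{PROOF}
Lemma \ref{Change} gives $\Sigma_{\nabla+A}=\Sigma_\nabla+\frac1{12}\tilde A$, so
the unique solution is given by
$\tilde A=-12\operatorname{Re}\Sigma_\nabla$. For $*_{\nabla,\Omega}$ we can take
$T_1=T_\nabla=0$ by (F2).
\end{PROOF}

\section{The Canonical Representative of Deligne's Class}\label{ClaSec}

We now apply Proposition \ref{Normal} with the connection $\nabla^\star$.

\begin{THEOREM}\label{MainPos}
Let $\star$ be a tame star product on $(M,\omega)$, for instance one whose
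cochain $C_2$ has total order at most four. Then $\star$ determines a symplectic
connection $\nabla^\star$, a series $\Omega^\star$ of closed two-forms and an
equivalence transformation $S^\star$ with the following properties.
\begin{enumerate}
\item We have $\star=S^\star\cdot *_{\nabla^\star,\Omega^\star}$ and
\[
 c(\star)=\tfrac1\nu\,[\omega+\Omega^\star].
\]
\item The map $\star\mapsto(\nabla^\star,\Omega^\star,S^\star)$ commutes with
restriction to open sets and with symplectomorphisms. Every diffeomorphism and
every vector field preserving $\star$ preserves all three objects.
\item For $\star=*_{\nabla,\Omega}$ the triple is $(\nabla,\Omega,\id)$.
\end{enumerate}
\end{THEOREM}
\begin{PROOF}
Take $\nabla^\star$ from Proposition \ref{Conn} and $(\Omega^\star,S^\star)$ from
Proposition \ref{Normal}. Equivalent products have the same class, so
(\ref{Neumaier}) gives the first assertion. Each of the three objects is the
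unique solution of local conditions that involve only $\star$ and $\omega$.
Together with (F1) this shows that they commute with restriction and
symplectomorphisms. A diffeomorphism preserving $\star$ preserves $C_1^-$, and
hence is symplectic. For a vector field we apply this to its local flow. The last
assertion follows from Proposition \ref{Conn} and uniqueness in Proposition
\ref{Normal}.
\end{PROOF}

Let $G$ be a Lie group or a finite-dimensional Lie algebra acting symplectically
on a connected manifold $M$. Let $H^2_{\rm inv}(M)$ be the second cohomology of
the complex of invariant forms. We recall the following result of \cite{BBG} (see
also \cite{RW}). If $\nabla$ is an invariant symplectic connection, then
$\frac1\nu[\omega+\Omega]\mapsto *_{\nabla,\Omega}$ is a bijection from
$\frac1\nu[\omega]+H^2_{\rm inv}(M)[[\nu]]$ to the set of invariant star products
modulo invariant equivalence.

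\begin{COROLLARY}\label{Inv}
For an invariant star product $\star$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $M$ has an invariant linear connection.
\item[\rm(b)] $\star$ is invariantly equivalent to a Fedosov product with
invariant data.
\item[\rm(c)] $\star$ is invariantly equivalent to a tame star product.
\end{enumerate}
In particular, if one invariant star product $\star$ is tame, then all invariant
star products are classified by $\frac1\nu[\omega]+H^2_{\rm inv}(M)[[\nu]]$, and
$\star$ has the invariant class $\frac1\nu[\omega+\Omega^\star]$.
\end{COROLLARY}
\begin{PROOF}
The usual procedure that turns a linear connection into a symplectic one involves
no choices. So (a) gives an invariant symplectic connection, and uniqueness in
Proposition \ref{Normal} gives (b). Fedosov products are tame, so (b) implies
(c). Theorem \ref{MainPos} shows that (c) implies (a). For the last sentence
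apply the quoted result to $\nabla^\star$.
\end{PROOF}

\begin{REMARK}\rm
Theorem \ref{MainPos} covers all natural star products. It also covers the
Fedosov products of \cite{Neu} with a general normalisation $\delta^{-1}r=s$.
Indeed, the term of total degree $k$ in the Fedosov--Taylor series of $f$ has
order at most $k$ in $f$, so $C_2$ has total order at most four. In the notation
of \cite[Proposition B.1]{Neu} one finds $\Omega^\star_1=\Omega_1+ds^{(3)}_1$.
Thus the canonical form depends on $s$, although its class does not.
\end{REMARK}

\section{A Star Product Absorbing a Logarithmic Singularity}\label{LogSec}

Consider $\RR^4$ with coordinates $(x,p,u,v)$, the form
$dx\wedge dp+du\wedge dv$ and the Moyal product $*_0$. The coordinates $u,v$ play
no role until the next section. On the half-space $x>0$ consider the symplectic
vector field $X=\log x\,\partial_p$ and its flow
\[
 \gamma_t(x,p,u,v)=(x,\,p+t\log x,\,u,\,v).
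\]
Put $\theta=x\partial_x$ and $\varepsilon=\frac14\nu^2\partial_p^2$. For
$H=x\log x-x$ the Moyal formula gives the derivation
\begin{equation}\label{Xhat}
 \hat X=\tfrac1\nu[H,\,\cdot\,]_{*_0}
 =\sum_{k\ge0}\frac{H^{(2k+1)}(x)}{(2k+1)!}\,\varepsilon^k\partial_p
 =\Big(\log x-\sum_{k\ge1}c_k\varepsilon^kx^{-2k}\Big)\partial_p,
 \qquad c_k=\frac1{2k(2k+1)} .
\end{equation}
The operators $X$ and $\hat X$ commute, and $\hat X-X=O(\nu^2)$. Hence
\[
 \hat\gamma_t=\gamma_t^*\exp\big(t(\hat X-X)\big)
\]
is a one-parameter group with generator $\hat X$. It consists of automorphisms of
$*_0$ on every set $J\times\RR^3$ with $J\subset(0,\infty)$ open. For a series
$A$ of differential operators on such a set we define
\begin{equation}\label{Bracket}
 A^{[t]}=\gamma_{-t}^*\,A\,\hat\gamma_t
 =(\gamma_{-t}^*A\gamma_t^*)\exp\big(t(\hat X-X)\big).
\end{equation}
This is again a series of differential operators. It is linear in $A$, and
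\[
 (A^{[t]})^{[s]}=A^{[s+t]},\qquad
 \tfrac{d}{dt}\big|_{t=0}A^{[t]}=A\hat X-XA .
\]
If $A$ is an equivalence transformation, then $\gamma_t^*$ is an isomorphism from
$A^{[t]}\cdot *_0$ to $A\cdot *_0$.

The following lemma is the source of the counterexample. It gives a smooth star
product $R\cdot *_0$ whose first order variation under the singular flow
$\gamma_t$ is smooth.

\begin{LEMMA}\label{Hermite}
There is an equivalence transformation
\begin{equation}\label{Rdef}
 R=\id+\frac{\nu^2}{24}\left(2x\partial_x^3+3\partial_x^2\right)\partial_p^2
 +O(\nu^4)
\end{equation}
such that $R$ and $Q=R\hat X-XR$ are series in $\nu^2$ whose coefficients are
real polynomials in $x,\partial_x,\partial_p$.
\end{LEMMA}
\begin{PROOF}
We have $x^m\partial_x^m=\theta(\theta-1)\cdots(\theta-m+1)$. So if a polynomial
$U$ vanishes at $0,1,\dots,m-1$, then $x^{-m}U(\theta)$ is a polynomial in $x$
and $\partial_x$. We look for $R$ in the form
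\[
 R=\sum_{k\ge0}\varepsilon^kx^{-2k}U_k(\theta),\qquad U_0=1,
\]
with real polynomials $U_k$. From $[U(\theta),\log x]=U'(\theta)$,
$U(\theta)x^{-2l}=x^{-2l}U(\theta-2l)$ and (\ref{Xhat}) we obtain
\[
 Q=\partial_p\sum_{k\ge1}\varepsilon^kx^{-2k}V_k(\theta),\qquad
 V_k(\theta)=U_k'(\theta)-\sum_{l=1}^kc_l\,U_{k-l}(\theta-2l).
\]
It therefore suffices that, for every $k\ge1$,
\[
 U_k(j)=0,\qquad U_k'(j)=\sum_{l=1}^kc_l\,U_{k-l}(j-2l)
 \qquad(j=0,\dots,2k-1).
\]
Given $U_0,\dots,U_{k-1}$, this is a Hermite interpolation problem. It has a
unique solution $U_k$ of degree less than $4k$. For $k=1$ we have $c_1=\frac16$
and
\[
 U_1=\tfrac16\theta(\theta-1)(2\theta-1),\qquad V_1=\theta(\theta-1).
\]
Since $x^{-2}U_1(\theta)=\frac13x\partial_x^3+\frac12\partial_x^2$, this gives
(\ref{Rdef}).
\end{PROOF}

The higher order variations are still singular at $x=0$. We absorb them by using
very short times close to the singularity. For $n\ge1$ put
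\[
 J_n=(2\cdot4^{-n},\,3\cdot4^{-n}),\qquad t_n=2^{-n^2}.
\]

\begin{PROPOSITION}\label{Zprop}
There is a series $Z=\sum_{k\ge1}\nu^{2k}Z_{2k}$ of differential operators in
$\partial_x,\partial_p$, whose coefficients are real smooth functions of
$x\in\RR$, such that $Z1=0$, the operator $Z_2$ has order at most five, and
\begin{equation}\label{Zeq}
 R+t_nZ=R^{[t_n]}\qquad\text{on }J_n\times\RR^3\text{ for all }n\ge1 .
\end{equation}
\end{PROPOSITION}
\begin{PROOF}
Conjugation by $\gamma_t^*$ as in (\ref{Bracket}) fixes $x$ and $\partial_p$ and
sends $\partial_x$ to $\partial_x+\frac tx\partial_p$. Hence $R^{[t]}$ is a
series in $\nu^2$ with leading term $\id$, and each coefficient is a real
polynomial in $t,x^{\pm1},\partial_x,\partial_p$. The coefficient of $\nu^2$ has
order at most five, and $R^{[t]}1=1$. Write
\[
 R^{[t]}=R+tQ+t^2Q_t .
\]
The coefficients of $Q_t$ are polynomials of the same kind. Choose a real
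$\chi\in C_c^\infty((1,4))$ equal to one on $[2,3]$, and set
\[
 Z=Q+\sum_{n\ge1}t_n\,\chi(4^nx)\,Q_{t_n}.
\]
The summands have disjoint supports, which accumulate only at $x=0$. Fix a power
of $\nu$. The corresponding operators have bounded order. Any given derivative of
their coefficient functions is bounded in the $n$-th summand by $Kt_n4^{Ln}$,
with $K$ and $L$ independent of $n$. This tends to zero, so the sum is smooth on
$\RR$. The operator $Q$ is smooth by Lemma \ref{Hermite}. On $J_n\times\RR^3$ we
have $Z=Q+t_nQ_{t_n}$, which is (\ref{Zeq}).
\end{PROOF}

\section{An Invariant Star Product without Invariant Connection}\label{GluSec}

Regard $R+uZ$ as a smooth family of equivalence transformations with parameter
$u$. By (\ref{Zeq}), the star products at $u=0$ and $u=t_n$ are related by
$\gamma_{t_n}$ over $J_n$. We shall construct a symplectomorphism that forces the
same relation on any invariant connection. It is assembled from baker's maps in
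the $(u,v)$-plane. The gluing is an instance of the enveloping action of a
partial action \cite{Aba}, but we verify everything directly.

Consider the convex open subsets
\[
 N=\{0<v<1\},\qquad W_n=\{x\in J_n,\ 0<u<1\}\quad(n\ge1)
\]
of $\RR^4$. For $n,m\ge1$ put $e_{nm}=8^{-m}t_n$. Put $a_{nm}=0$ for even $m$ and
$a_{nm}=t_n$ for odd $m$. Define symplectic embeddings
$\psi_{nm}:W_n\to\RR^4$ by
\begin{equation}\label{psi}
 \psi_{nm}(x,p,u,v)=\Big(x,\ p+a_{nm}\log x,\ a_{nm}+e_{nm}(1+u),\
 \frac{v-1/m}{e_{nm}}\Big).
\end{equation}
The map $\psi_{nm}$ sends
\[
 B_{nm}=\psi_{nm}^{-1}(N)=W_n\cap\{\tfrac1m<v<\tfrac1m+e_{nm}\}
\]
diffeomorphically onto
\[
 A_{nm}=N\cap\{x\in J_n,\ e_{nm}<u-a_{nm}<2e_{nm}\}.
\]
The sets $B_{nm}$ are pairwise disjoint, and so are the sets $A_{nm}$.

Choose a real $\rho\in C_c^\infty((-\frac12,\frac12))$ equal to one on
$[0,\frac14]$, and put $\rho_m(v)=\rho\big(m(m+1)(v-\frac1m)\big)$. These
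functions have disjoint supports. Moreover $\rho_m=1$ on $B_{nm}$, because
$m(m+1)e_{nm}\le\frac18$. Define
\begin{align*}
 S_N&=R+uZ&&\text{on }N,\\
 S_n&=R+(1+u)\sum_{m\ge1}e_{nm}\,\rho_m(v)\,Z^{[-a_{nm}]}&&\text{on }W_n .
\end{align*}
For fixed $n$ only the two series $Z$ and $Z^{[-t_n]}$ occur in the sum. The
$j$-th derivative of $e_{nm}\rho_m$ is $O(8^{-m}m^{2j})$, so $S_n$ is smooth, also
at $v=0$. Thus $S_N$ and $S_n$ are equivalence transformations. They are real and
even in $\nu$, and their coefficients of $\nu^2$ have order at most five. We
equip $N$ with the star product $S_N\cdot *_0$ and $W_n$ with $S_n\cdot *_0$.

\begin{LEMMA}\label{Iso}
Each $\psi_{nm}:B_{nm}\to A_{nm}$ is an isomorphism of star products.
\end{LEMMA}
\begin{PROOF}
We drop the indices of $\psi,a,e$. Write $\psi=\gamma_a\circ\kappa$, where
$\kappa$ is an affine symplectic map of the $(u,v)$-plane with
$\kappa^*u=a+e(1+u)$. Then $\hat\psi=\kappa^*\hat\gamma_a$ is an isomorphism of
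Moyal products. The series $R$, $Z$ and $\hat\gamma_a$ involve neither $u,v$ nor
their derivatives. By (\ref{Zeq}) we have $R+aZ=R^{[a]}$ over $J_n$ for both
values of $a$. Hence, on $B_{nm}$,
\[
 \psi^*S_N\hat\psi^{-1}
 =\big(R+aZ+e(1+u)Z\big)^{[-a]}
 =R+e(1+u)Z^{[-a]}=S_n .
\]
So $\psi^*=S_n\hat\psi S_N^{-1}$ is a composition of three algebra isomorphisms.
\end{PROOF}

Take the disjoint union of $\ZZ\times N$ and all $\ZZ\times W_n$. Let $M$ be its
quotient by the identifications
\[
 \ZZ\times W_n\ni(k,w)\ \sim\ (k+m,\psi_{nm}(w))\in\ZZ\times N
 \qquad\text{for }w\in B_{nm}.
\]
We call the images of $\{k\}\times N$ and $\{k\}\times W_n$ sheets.

\begin{LEMMA}\label{Manifold}
$M$ is a connected, second countable, Hausdorff symplectic manifold. The star
products on the sheets define a star product $\star$ on $M$, which is invariant
under the symplectomorphism $\phi:(k,z)\mapsto(k+1,z)$.
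\end{LEMMA}
\begin{PROOF}
By the disjointness of the $A_{nm}$ and of the $B_{nm}$, each point is identified
with at most one other point. So the countably many sheets are open and embedded.
Two distinct sheets can meet only if they are $\{k\}\times W_n$ and
$\{k+m\}\times N$ with $m\ge1$, and then they are glued by $\psi_{nm}$ alone.

Suppose that points $w\in W_n$ and $z\in N$ of two such sheets cannot be
separated. Then there are $w_j\in B_{nm}$ with $w_j\to w$ and
$\psi_{nm}(w_j)\to z$. Since $\psi_{nm}$ is continuous on all of $W_n$, we get
$\psi_{nm}(w)=z\in N$. Thus $w\in B_{nm}$, and the two points coincide in $M$.
This proves that $M$ is Hausdorff.

Every sheet is connected, and $\{k\}\times W_n$ meets both $\{k+1\}\times N$ and
$\{k+2\}\times N$. So $M$ is connected. The star products glue by Lemma
\ref{Iso}, and the whole construction is invariant under the shift of $k$.
\end{PROOF}

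\begin{PROPOSITION}\label{NoConn}
No linear connection on $M$ is invariant under $\phi$.
\end{PROPOSITION}
\begin{PROOF}
An invariant connection would induce connections on $N$ and on each $W_n$,
independent of $k$, for which all maps $\psi_{nm}:B_{nm}\to A_{nm}$ are affine.
Fix $(u,v)$ and keep only the Christoffel symbols $\Gamma^i_{jl}$ with
$i,j,l\in\{x,p\}$. They define a connection $\nabla^N_{u,v}$ on $\RR^2$,
respectively $\nabla^n_{u,v}$ on $J_n\times\RR$, depending smoothly on $(u,v)$.

The map $\psi_{nm}$ is the product of $\gamma_{a_{nm}}$ and a map of the
$(u,v)$-plane. Therefore $\gamma_{a_{nm}}$ is affine
\[
 \text{from}\quad\nabla^n_{1/2,\;1/m+e_{nm}/2}
 \quad\text{to}\quad\nabla^N_{a_{nm}+3e_{nm}/2,\;1/2}.
\]
Fix $n$. Letting $m\to\infty$ through even values gives
$\nabla^n_{1/2,0}=\nabla^N_{0,1/2}$ on $J_n\times\RR$. Letting $m\to\infty$
through odd values then shows that
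\[
 \gamma_{t_n}\ \text{ is affine from }\ \nabla^N_{0,1/2}\ \text{ to }\
 \nabla^N_{t_n,1/2}\ \text{ on }\ J_n\times\RR .
\]
Choose $x=x_n\in J_n$ and write $t=t_n$. Let $\Gamma$ and $\bar\Gamma$ be the
Christoffel symbols of the connection on $N$ at $(x,0,0,\frac12)$ and at
$(x,t\log x,t,\frac12)$. The transformation law of $\Gamma^p_{xx}$ under
$\gamma_t$ reads
\begin{equation}\label{Law}
 \frac t{x^2}=\bar\Gamma^p_{xx}-\Gamma^p_{xx}
 +\frac tx\big(\bar\Gamma^p_{xp}+\bar\Gamma^p_{px}-\Gamma^x_{xx}\big)
 +\frac{t^2}{x^2}\,\bar\Gamma^p_{pp}.
\end{equation}
As $n\to\infty$, both points converge to $(0,0,0,\frac12)\in N$. Near this point
the Christoffel symbols are bounded and Lipschitz, so
$\bar\Gamma^p_{xx}-\Gamma^p_{xx}=O(t|\log x|)$. Multiplying (\ref{Law}) by
$x^2/t$ yields
\[
 1=O(x_n^2|\log x_n|)+O(x_n)+O(t_n),
\]
which is false for large $n$.
\end{PROOF}

Following \cite{Neu}, we say that a star product is of \emph{Weyl type} if both
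$\nu\mapsto-\nu$ and complex conjugation, with $\bar\nu=-\nu$, are
anti-automorphisms. We can now prove the second main result.

\begin{THEOREM}\label{MainNeg}
In every even dimension at least four there is a connected symplectic manifold
with a star product $\star$ and an action of $G=\ZZ$ such that:
\begin{enumerate}
\item $\star$ is invariant and of Weyl type, $C_1=\frac12\{\,,\}$, and $C_2$ has
total order five;
\item there is no invariant linear connection;
\item $\star$ is not invariantly equivalent to any tame star product, in
particular not to a natural or a Fedosov star product.
\end{enumerate}
In every even dimension at least six there is such an example with $G=\RR$, acting
by a complete Hamiltonian flow.
\end{THEOREM}
\begin{PROOF}
In dimension four take $(M,\star,\phi)$ from Lemma \ref{Manifold}. On each sheet
$\star=S\cdot *_0$, where $S$ is real and even in $\nu$. So $\star$ is of Weyl
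type and $C_1=\frac12\{\,,\}$. The cochain $C_2$ is the Moyal cochain plus $\bb$
of an operator of order at most five. By (\ref{Rdef}) this order equals five at
the points of $N$ with $u=0$ and $x\ne0$. This proves the first assertion. The
second is Proposition \ref{NoConn}, and the third follows from Corollary
\ref{Inv}.

For higher dimensions take the product with $\RR^{2l}$, carrying the Moyal
product and the trivial action. A connection invariant under $\phi\times\id$,
restricted to $M\times\{0\}$ and projected to $TM$, would contradict Proposition
\ref{NoConn}.

For the flow, let $(M,\star,\phi)$ be any of these examples. Give $M\times\RR^2$
the form $\omega+d\tau\wedge dE$ and the tensor product of $\star$ with the Moyal
product. The map $(z,\tau,E)\mapsto(\phi(z),\tau-1,E)$ preserves both, and it
generates a free and proper action of $\ZZ$. On the quotient, translation in
$\tau$ is the complete Hamiltonian flow of $E$, and it preserves the star
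product. A connection invariant under this flow lifts to a connection on
$M\times\RR^2$ invariant under $\phi\times\id$. We have just seen that none
exists.
\end{PROOF}

\begin{COROLLARY}
The bound four in Theorem \ref{MainPos} is optimal in every dimension at least
four. There is no rule, commuting with symplectomorphisms, that assigns a linear
connection to every star product whose cochain $C_2$ has total order at most five.
\end{COROLLARY}
\begin{PROOF}
Applied to the star product of Theorem \ref{MainNeg}, such a rule would give an
invariant connection.
\end{PROOF}

\begin{REMARK}\rm
The definition of tameness cannot be relaxed in the obvious way either. In the
example $T_1=0$, and $T_\nabla-T_\nabla\tp$ has order five, the first value that
(T2) excludes. The example uses a non-compact manifold and flat functions. We do
not know whether an invariant star product forces an invariant connection on
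surfaces, on compact manifolds, for transitive actions, or for real analytic
data. We also leave open whether Deligne's class of an invariant star product
that is not tame always has an invariant representative.
\end{REMARK}

\begin{thebibliography}{99}

\bibitem{Aba} F.~Abadie: \emph{Enveloping actions and Takai duality for partial
actions.} J. Funct. Anal. {\bf 197} (2003), 14--67.

\bibitem{AMS} J.~E.~Andersen, P.~Masulli, F.~Sch\"atz: \emph{Formal connections
for families of star products.} arXiv:1410.1641.

\bibitem{ACMP} D.~Arnal, J.~C.~Cortet, P.~Molin, G.~Pinczon: \emph{Covariance and
geometrical invariance in $*$ quantization.} J. Math. Phys. {\bf 24} (1983),
276--283.

\bibitem{BFFLS} F.~Bayen, M.~Flato, C.~Fronsdal, A.~Lichnerowicz,
D.~Sternheimer: \emph{Deformation theory and quantization.} Ann. Phys. {\bf 111}
(1978), 61--151.

\bibitem{BBG} M.~Bertelson, P.~Bieliavsky, S.~Gutt: \emph{Parametrizing
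equivalence classes of invariant star products.} Lett. Math. Phys. {\bf 46}
(1998), 339--345.

\bibitem{BCG} M.~Bertelson, M.~Cahen, S.~Gutt: \emph{Equivalence of star
products.} Class. Quantum Grav. {\bf 14} (1997), A93--A107.

\bibitem{Bon} P.~Bonneau: \emph{Fedosov star-products and 1-differentiable
deformations.} arXiv:math/9809032.

\bibitem{BDW} H.~Bursztyn, V.~Dolgushev, S.~Waldmann: \emph{Morita equivalence
and characteristic classes of star products.} arXiv:0909.4259.

\bibitem{CMZ} P.~Cohen, Yu.~Manin, D.~Zagier: \emph{Automorphic
pseudodifferential operators.} In: Algebraic Aspects of Integrable Systems,
Birkh\"auser, Boston, 1997, 17--47.

\bibitem{Del} P.~Deligne: \emph{D\'eformations de l'alg\`ebre des fonctions d'une
vari\'et\'e symplectique: comparaison entre Fedosov et De Wilde, Lecomte.}
Selecta Math. (N.S.) {\bf 1} (1995), 667--697.

\bibitem{DLO} C.~Duval, P.~Lecomte, V.~Ovsienko: \emph{Conformally equivariant
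quantization: existence and uniqueness.} Ann. Inst. Fourier {\bf 49} (1999),
1999--2029.

\bibitem{Fed94} B.~V.~Fedosov: \emph{A simple geometrical construction of
deformation quantization.} J. Diff. Geom. {\bf 40} (1994), 213--238.

\bibitem{Fed96} B.~V.~Fedosov: \emph{Deformation Quantization and Index Theory.}
Akademie Verlag, Berlin, 1996.

\bibitem{GR99} S.~Gutt, J.~Rawnsley: \emph{Equivalence of star products on a
symplectic manifold: an introduction to Deligne's \v{C}ech cohomology classes.}
J. Geom. Phys. {\bf 29} (1999), 347--392.

\bibitem{GR03} S.~Gutt, J.~Rawnsley: \emph{Natural star products on symplectic
manifolds and quantum moment maps.} Lett. Math. Phys. {\bf 66} (2003), 123--139.

\bibitem{Ham} K.~Hamachi: \emph{Differentiability of quantum moment maps.}
arXiv:math/0210044.

\bibitem{Lic} A.~Lichnerowicz: \emph{D\'eformations d'alg\`ebres associ\'ees \`a
une vari\'et\'e symplectique (les $*_\nu$-produits).} Ann. Inst. Fourier {\bf 32}
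(1982), 157--209.

\bibitem{Neu} N.~Neumaier: \emph{Local $\nu$-Euler derivations and Deligne's
characteristic class of Fedosov star products and star products of special type.}
arXiv:math/9905176.

\bibitem{RW} T.~Reichert, S.~Waldmann: \emph{Classification of equivariant star
products on symplectic manifolds.} arXiv:1507.00146.

\bibitem{Tan} X.~Tang: \emph{A counter example of invariant deformation
quantization.} arXiv:math/0411626.

\bibitem{Vey} J.~Vey: \emph{D\'eformation du crochet de Poisson sur une
vari\'et\'e symplectique.} Comment. Math. Helv. {\bf 50} (1975), 421--454.

\end{thebibliography}
\end{document}
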